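\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\TV}{d_{\mathrm{TV}}}

\begin{document}

\title{A dimension-free bump theorem for the Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that logarithmic bump conditions over Euclidean balls imply the two weight $L^2$ estimate for the vector of Riesz transforms in $\R^n$, with a constant that does not depend on $n$. The bumps may be separated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
In this paper we remove the dimension from the logarithmic bump theorem for the Riesz transforms, at the price of a higher power of the logarithm.

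Let $R=(R_1,\dots,R_n)$, where $R_j$ has the symbol $-i\xi_j/|\xi|$. Let $w$ and $v$ be weights, that is, non-negative locally integrable functions. We are interested in the inequality
\begin{equation}\label{two}
\int_{\R^n}|R(fw)|^2\,v\,dx\le C\int_{\R^n}|f|^2\,w\,dx .
\end{equation}
The standard sufficient conditions come from the two weight $A_2$ condition $\sup_B\La w\Ra_B\La v\Ra_B<\infty$, with the averages $\La\cdot\Ra_B$ replaced by larger Orlicz norms, called bumps.

In a fixed dimension these conditions are well understood. Nazarov, Reznikov, Treil and Volberg \cite{NRTV} and Lerner \cite{Le} proved that it suffices to bump both weights by Young functions with $\int^\infty dt/\Phi(t)<\infty$. Cruz-Uribe, Reznikov and Volberg \cite{CRV} proved that the bumps $L\log^\alpha L$, $\alpha>1$, can be \emph{separated}, so that only one weight is bumped at a time. For separated Orlicz bumps in $L^2$ see the recent work of Zhou \cite{Zh}. These results reach singular integrals through dyadic grids, and their constants depend on $n$.

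Without weights the dimension plays no role. The $L^p$ norm of $R$ is bounded uniformly in $n$ by a theorem of Stein \cite{St}, and so is the weak $(1,1)$ norm by a theorem of Ouyang, Spector and Stockdale \cite{OSS}. The closest weighted results are due to Domelevo, Petermichl and Wittwer \cite{DPW} and to Domelevo, Petermichl and \v{S}kreb \cite{DPS}. Their bounds are dimension-free, but they concern one weight and use \emph{Poisson} averages. This is a real restriction: for $n\ge2$ the Poisson averages of an $A_2$ weight can be infinite, see \cite{DPW}.

These two lines of work leave the following question. \emph{Does a logarithmic bump condition over ordinary balls imply \eqref{two} with a constant independent of $n$?} We have not found it treated in the literature, and we show that the answer is yes.

\subsection{What is done here}
The argument has four steps.
\begin{itemize}
\item We write $\La RF,G\Ra$ as an integral over balls in which $F$ and $G$ are tested on the \emph{same} ball. This is important because enlarging a ball by a fixed factor changes its volume exponentially in $n$.
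\item We cut the weights into level sets. As in \cite{NRTV}, the bumps enter only through distribution functions. What remains is an embedding theorem for a single set.
\item We prove the embedding with a Bellman function of the form $M^2/u(N)$, with $u$ concave; this form is also taken from \cite{NRTV}. The method needs a martingale, and averages over balls do not form one. So we blur the balls into kernels that form an exact convolution chain.
\item The blur does not depend on $n$, so in high dimension the blurred kernel is almost singular with respect to the ball. Still, the two kernels act in nearly the same way on a given set, off an exceptional set that has small density near \emph{every} point. This is the main new point.
\end{itemize}

\subsection{Logarithmic bumps and distribution functions}
For $\alpha\ge0$ let $\Phi_\alpha(t)=t\log^\alpha(e+t)$. For a ball $B$ put
\[
\|w\|_{\alpha,B}=\inf\bigl\{\lambda>0:\La\Phi_\alpha(w/\lambda)\Ra_B\le1\bigr\},
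\qquad
N^w_B(t)=\frac{|B\cap\{w>t\}|}{|B|}.
\]
Thus $\|w\|_{0,B}=\La w\Ra_B$. The next lemma is a special case of \cite[Lemma 1.1]{NRTV}.

\begin{lm}\label{l:orl}
If $N=N_B^w$, then $\int_0^\infty N\log^\alpha(e/N)\,dt\le C_\alpha\|w\|_{\alpha,B}$.
\end{lm}

\begin{proof}
By homogeneity let $\|w\|_{\alpha,B}=1$. Then
\[
\int_0^\infty N\log^\alpha(e+t)\,dt\le\int_0^\infty N\Phi_\alpha'\,dt\le1 .
\]
Where $N\ge(e+t)^{-2}$ we have $\log(e/N)\le3\log(e+t)$. Elsewhere $N\log^\alpha(e/N)\le C_\alpha N^{3/4}\le C_\alpha(e+t)^{-3/2}$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{t:main}
Let $n\ge2$, and let the weights $w$, $v$ satisfy one of the following conditions.
\begin{enumerate}
\item For some $\alpha>3$, $\beta>2$ and all Euclidean balls $B$,
\[
\|w\|_{\alpha,B}\,\|v\|_{\beta,B}\le K^2 .
\]
\item For some $\alpha>5$ and all Euclidean balls $B$,
\[
\|w\|_{\alpha,B}\,\La v\Ra_B+\La w\Ra_B\,\|v\|_{\alpha,B}\le K^2 .
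\]
\end{enumerate}
Then
\[
\|R(fw)\|_{L^2(v)}\le CK\|f\|_{L^2(w)},
\]
where $C$ depends only on the exponents. In particular, it does not depend on $n$.
\end{thm}

The estimate is understood for $f\in L^2(w)$ with $fw\in L^2$, which is a dense class. The case $n=1$ is contained in \cite{CRV}. In a fixed dimension any exponents greater than $1$ suffice. We do not reach that range, see Section \ref{s:open}.

\section{Reductions: a formula on balls and an embedding theorem}

\subsection{General setup}
We may assume that all functions are real. From now on $n\ge2$, and $c$, $C$ are positive absolute constants unless stated otherwise. Vectors carry the Euclidean norm and matrices the Hilbert--Schmidt norm. We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\varphi_r(x)=r^{-n}\varphi(x/r)$ for a kernel $\varphi$.

Let $B(z,r)=\{x:|x-z|<r\sqrt n\}$. Let $U$ be uniformly distributed in $B(0,1)$, and let $b$ be its density. Then $b_r*h(z)=\La h\Ra_{B(z,r)}$. Put
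\[
P^1(x)=x,\qquad P^2(x)=x\otimes x-\frac{|x|^2}{n}I,\qquad \psi^k=P^kb\quad(k=1,2),
\]
so that
\[
\psi^k_r*h(z)=\E\bigl[P^k(U)\,h(z-rU)\bigr].
\]
Finally, $Z$ is a standard Gaussian vector in $\R^n$, independent of all other variables, and $\gamma$ is its density.

\begin{lm}\label{l:mom}
Let $p=\La P^k(U),\mathbf e\Ra$, where $\mathbf e$ is a unit vector if $k=1$ and a unit matrix if $k=2$. Then $\E p=0$ and
\[
\|p\|_q\le\sqrt2\,(q-1)^{k/2},\qquad q\ge2 .
\]
Moreover $\log\E e^{\theta p}\le C\theta^2$, for all real $\theta$ if $k=1$ and for $|\theta|\le c$ if $k=2$.
\end{lm}

\begin{proof}
The polynomial $Q=\La P^k,\mathbf e\Ra$ is homogeneous of degree $k$ and has mean zero on spheres centered at $0$. Also $\E Q(Z)^2\le2$. Gaussian hypercontractivity \cite[Theorem 5.10]{Ja} states that $\|Q(Z)\|_q\le(q-1)^{k/2}\|Q(Z)\|_2$.

Let $\omega$ be uniform on the unit sphere. Since $|U|\le\sqrt n$ and $\E|Z|^{kq}\ge n^{kq/2}$, we have
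\[
\|Q(U)\|_q\le n^{k/2}\|Q(\omega)\|_q\le\|Q(Z)\|_q .
\]
The last assertion follows by expanding the exponential.
\end{proof}

Taking $q=2$ and the supremum over $\mathbf e$, we get
\begin{equation}\label{bessel}
|\psi^k_r*h|^2\le2\,b_r*h^2 .
\end{equation}

\subsection{A representation of the Riesz vector}
Dimension-free Fourier estimates for balls are classical, see \cite{Bo}. We prove the ones we need.

For $k=0,1,2$ let $\pi_k$ be the probability density on $\R$ proportional to $(1-t^2/n)_+^{(n-1)/2+k}$, and let
\[
m_k(\rho)=\int\cos(\rho t)\,\pi_k(t)\,dt .
\]
The variance of $\pi_k$ is $a_{k+1}$, where $a_k=n/(n+2k)$. Hence
\begin{equation}\label{m-easy}
|m_k|\le1,\qquad |m_k'|\le1,\qquad m_k(\rho)\ge1-\rho^2/2 .
\end{equation}
Since $t\pi_{k-1}=-a_k\pi_k'$, we have $m_{k-1}'=-a_k\rho\,m_k$. Differentiating the identity $\widehat b(\xi)=m_0(|\xi|)$, we find
\begin{equation}\label{symb}
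\widehat{\psi^1}(\xi)=-ia_1m_1(|\xi|)\,\xi,\qquad
\widehat{\psi^2}(\xi)=-a_1a_2m_2(|\xi|)\,P^2(\xi).
\end{equation}

\begin{lm}\label{l:symb}
For $k=1,2$ and $0\le\sigma\le1$,
\[
|\widehat{\psi^k}(\xi)|\le C\min(|\xi|,|\xi|^{-1}),\qquad
|\widehat{\psi^k}(\xi)-\widehat{\psi^k}(\sigma\xi)|\le C(1-\sigma)(1+|\xi|)^3 .
\]
\end{lm}

\begin{proof}
By \eqref{m-easy} and \eqref{symb} it is enough to show that $|m_k(\rho)|\le C\rho^{-k-1}$.

The exponent in the definition of $\pi_k$ is at most $2n$, so the function $(1-t^2/n)^{(n-1)/2+k}$ is at least $1/16$ on $[-1,1]$. Hence the normalizing constant of $\pi_k$ is bounded, and
\[
|\pi_k^{(k+1)}(t)|\le C(1+|t|)^{k+1}(1-t^2/n)^{(n-3)/2},\qquad|t|<\sqrt n .
\]
The last factor is integrable for $n=2,3$ and is at most $e^{-t^2/8}$ for $n\ge4$. So $\|\pi_k^{(k+1)}\|_1\le C$. The derivatives of order at most $k$ vanish at $\pm\sqrt n$, and we integrate by parts $k+1$ times.
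\end{proof}

For a vector field $G$ let $\psi^1_r*G$ be the matrix whose $(j,l)$ entry is $(\psi^1_l)_r*G_j$.

\begin{lm}\label{l:repr}
There is $c_n\ge1/64$ such that for all $F\in L^2(\R^n)$ and $G\in L^2(\R^n;\R^n)$
\[
c_n\int\La RF,G\Ra\,dx=\int_0^\infty\!\!\int\La\psi^2_r*F,\ \psi^1_r*G\Ra\,dz\,\frac{dr}r .
\]
\end{lm}

\begin{proof}
The right side converges absolutely by Lemma \ref{l:symb} and Plancherel's theorem. By \eqref{symb},
\[
\sum_l\widehat{\psi^2_{jl}}(\xi)\,\overline{\widehat{\psi^1_l}(\xi)}
=-i\xi_j\,a_1^2a_2\Bigl(1-\frac1n\Bigr)|\xi|^2m_1(|\xi|)\,m_2(|\xi|).
\]
Replace $\xi$ by $r\xi$ and integrate against $dr/r$. Since $a_2\rho\,m_2=-m_1'$, the result is $-ic_n\xi_j/|\xi|$ with
\[
c_n=-a_1^2\Bigl(1-\frac1n\Bigr)\int_0^\infty\rho\,m_1m_1'\,d\rho
=\frac{a_1^2}2\Bigl(1-\frac1n\Bigr)\int_0^\infty m_1^2\,d\rho .
\]
Here $a_1\ge1/2$, and $m_1\ge1/2$ on $[0,1]$ by \eqref{m-easy}.
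\end{proof}

\subsection{Reduction to level sets}
The main result follows from the embedding theorem below, which contains no weights. Plancherel's theorem gives it with the constant $Ce^L$. The point is that the constant is polynomial in $L$.

\begin{thm}\label{t:emb}
Let $k\in\{1,2\}$, $L\ge2$ and $s=e^{-L}$. If $E\subset\R^n$ is measurable and $f\in L^2$ vanishes outside $E$, then
\[
\int_0^\infty\!\!\int\frac{|\psi^k_r*f|^2}{b_r*\1_E+s}\,dz\,\frac{dr}r\le CL^{k+1}\|f\|_2^2 .
\]
\end{thm}

Let us deduce Theorem \ref{t:main}. In this deduction $C$ may depend on $\alpha$ and $\beta$. Put $s_0=1$ and $s_i=\exp(-2^i)$ for $i\ge1$. For a ball $B$ and $i\ge1$ let
\[
\Lambda_i(B)=\{t>0:s_i<N^w_B(t)\le s_{i-1}\},\qquad w_i(B)=\int_{\Lambda_i(B)}N^w_B(t)\,dt .
\]
Define $v_j(B)$ in the same way. On $\Lambda_i(B)$ we have $\log(e/N^w_B)\ge2^{i-1}$, so Lemma \ref{l:orl} gives
\begin{equation}\label{wi}
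w_i(B)\le C2^{-\alpha i}\|w\|_{\alpha,B},\qquad w_i(B)\le\La w\Ra_B ,
\end{equation}
and similarly for $v$.

Write $fw=\int_0^\infty f^t\,dt$, where $f^t=f\1_{\{w>t\}}$, and let $B=B(z,r)$. The levels with $N_B^w(t)=0$ do not contribute to $\psi^2_r*(fw)(z)$. Applying Cauchy--Schwarz on each $\Lambda_i(B)$ we get
\[
|\psi_r^2*(fw)(z)|\le\sum_{i\ge1}w_i(B)^{1/2}A_i(z,r),
\]
where
\[
A_i(z,r)^2=2\int_0^\infty\frac{|\psi^2_r*f^t(z)|^2}{N^w_B(t)+s_i}\,dt .
\]
Note that $N^w_B(t)=b_r*\1_{\{w>t\}}(z)$. So Theorem \ref{t:emb} with $k=2$ and $L=2^i$ gives
\[
\iint A_i^2\,dz\,\frac{dr}r\le C2^{3i}\int_0^\infty\|f^t\|_2^2\,dt=C2^{3i}\|f\|^2_{L^2(w)} .
\]
Let $g\in L^2(v;\R^n)$ with $gv\in L^2$. The same argument, with Theorem \ref{t:emb} for $k=1$ applied to each component, gives
\[
|\psi_r^1*(gv)(z)|\le\sum_{j\ge1}v_j(B)^{1/2}A'_j(z,r),\qquad
\iint(A_j')^2\,dz\,\frac{dr}r\le C2^{2j}\|g\|^2_{L^2(v)} .
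\]
Hence, by Lemma \ref{l:repr},
\[
\Bigl|\int\La R(fw),g\Ra\,v\,dx\Bigr|\le C\,\Sigma\,\|f\|_{L^2(w)}\|g\|_{L^2(v)},
\]
where
\[
\Sigma=\sum_{i,j\ge1}\Bigl(2^{3i+2j}\sup_Bw_i(B)v_j(B)\Bigr)^{1/2}.
\]
By \eqref{wi} the supremum is at most $CK^22^{-\alpha i-\beta j}$ in case (i), and at most $CK^22^{-\alpha\max(i,j)}$ in case (ii). In both cases $\Sigma\le CK$. It remains to take $g=R(fw)\1_{\{v\le m\}}$ and let $m\to\infty$. \hfill\qed

\section{Proof of (the Embedding) Theorem \ref{t:emb}}

We fix $k$, $L$ and $s=e^{-L}$, and write $\psi=\psi^k$.

\subsection{A convolution chain}
Put
\[
\delta=s^6,\qquad\sigma=\sqrt{1-\delta^2},\qquad W=\sigma\sum_{j\ge0}\delta^jU_j ,
\]
where the $U_j$ are independent copies of $U$. The vector $W$ is rotation invariant, has the same covariance as $U$, and satisfies $|W|\le2\sqrt n$. Also
\begin{equation}\label{self}
W=\sigma U_0+\delta W',
\end{equation}
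where $W'=\sigma\sum_{j\ge0}\delta^jU_{j+1}$ is a copy of $W$ independent of $U_0$. So the density $\kappa$ of $W$ satisfies
\begin{equation}\label{chain}
\kappa_r=b_{\sigma r}*\kappa_{\delta r}.
\end{equation}
This identity will serve as the martingale property. The following lemma, proved in Section \ref{s:comp}, lets us return from $\kappa$ to $b$.

\begin{lm}\label{l:comp}
If $|h|\le1$, then for all $r>0$ and at every point of $\R^n$
\[
\gamma_{sr}*\bigl|(\kappa_r-b_r)*h\bigr|^2\le Cs^3 .
\]
\end{lm}

\subsection{Bellman function and main inequality}
For $M\in\R$ and $0\le N\le1$ define
\[
u(N)=(N+s)^{1-1/L},\qquad\cB(M,N)=\frac{M^2}{u(N)} .
\]
Since $s^{-1/L}=e$, we have
\begin{equation}\label{u}
\tfrac12(N+s)\le u(N)\le e\,(N+s).
\end{equation}

\begin{lm}\label{l:main}
Let $M'$ and $N'$ be bounded functions of $U$ with $0\le N'\le1$, and let $M=\E M'$, $N=\E N'$. Then
\begin{equation}\label{mainineq}
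\frac{|\E[P^k(U)M']|^2}{N+s}\le CL^k\Bigl(\E\,\cB(M',N')-\cB(M,N)\Bigr).
\end{equation}
\end{lm}

\begin{proof}
Write $u=u(N)$, $u'=u(N')$ and $q=L/(L-1)$. Then $\|u'\|_q=u$, and in particular $\bar u:=\E u'\le u$. Let $y=M/u$, and let $D$ be the difference in parentheses in \eqref{mainineq}. Expanding the square shows that
\begin{equation}\label{D}
D=\E\,\frac{(M'-yu')^2}{u'}+y^2(u-\bar u).
\end{equation}
Both terms are non-negative. For $p$ as in Lemma \ref{l:mom} we split
\[
\E[pM']=\E[p\,(M'-yu')]+y\,\E[pu'] .
\]

For the first term, \eqref{D}, H\"older's inequality and Lemma \ref{l:mom} give
\[
|\E[p\,(M'-yu')]|^2\le D\,\E[p^2u']\le D\,\|p\|_{2L}^2\,\|u'\|_q\le CL^kuD .
\]

For the second term consider the probability density $\varrho=u'/\bar u$ and its entropy $H=\E[\varrho\log\varrho]$. If $H=0$, then $\varrho=1$ and the term vanishes, so assume $H>0$. As $\varrho\le2/s$, we have $H\le L+1$. By Jensen's inequality
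\[
(q-1)H\le\log\E\varrho^q=q\log(u/\bar u),
\]
and so
\begin{equation}\label{H}
H\le L\,(u-\bar u)/\bar u .
\end{equation}
Jensen's inequality also gives the Gibbs inequality
\[
\theta\,\E[p\varrho]\le H+\log\E e^{\theta p}.
\]
Take $\theta=\pm\sqrt H$ if $k=1$, and $\theta=\pm c\sqrt{H/(L+1)}$ if $k=2$. By Lemma \ref{l:mom} we obtain $|\E[p\varrho]|^2\le CL^{k-1}H$. Together with \eqref{H} and \eqref{D} this gives
\[
y^2|\E[pu']|^2\le CL^k\,\bar u\,y^2(u-\bar u)\le CL^kuD .
\]
Now take the supremum over $\mathbf e$ and use \eqref{u}.
\end{proof}

\subsection{From the main inequality to Theorem \ref{t:emb}}

\subsubsection{The embedding for the chain}
Let
\[
M_r=\kappa_r*f,\qquad N_r=\kappa_r*\1_E,\qquad\widetilde\psi_r=\psi_{\sigma r}*\kappa_{\delta r},
\]
and let $J(r)=\int\cB(M_r,N_r)\,dz$. Since $f$ vanishes outside $E$, we have $M_r^2\le N_r\,(\kappa_r*f^2)$. So $0\le J(r)\le2\|f\|_2^2$ by \eqref{u}.

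Apply Lemma \ref{l:main} to
\[
M'=M_{\delta r}(z-\sigma rU),\qquad N'=N_{\delta r}(z-\sigma rU).
\]
By \eqref{chain} their means are $M_r(z)$ and $N_r(z)$. Integrating in $z$, we get
\[
\int\frac{|\widetilde\psi_r*f|^2}{N_r+s}\,dz\le CL^k\bigl(J(\delta r)-J(r)\bigr).
\]
The right side telescopes: for $0<r_1<r_2$,
\[
\int_{r_1}^{r_2}\bigl(J(\delta r)-J(r)\bigr)\frac{dr}r
\le\int_{\delta r_1}^{r_1}J(r)\frac{dr}r\le12L\|f\|_2^2 .
\]
Therefore
\begin{equation}\label{I}
\iint\frac{|\widetilde\psi_r*f|^2}{N_r+s}\,dz\,\frac{dr}r\le CL^{k+1}\|f\|_2^2 .
\end{equation}

\subsubsection{Changing the numerator}
The symbol of $\psi-\widetilde\psi_1$ is $\widehat\psi(\xi)-\widehat\psi(\sigma\xi)\widehat\kappa(\delta\xi)$. By Lemma \ref{l:symb} it is bounded by $C\min(|\xi|,|\xi|^{-1})$. We also have $|1-\widehat\kappa(\delta\xi)|\le\delta^2|\xi|^2$ and $1-\sigma\le\delta^2$. So on $s\le|\xi|\le1/s$ the same lemma bounds the symbol by $C\delta^2s^{-3}=Cs^9$. By Plancherel's theorem,
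\begin{equation}\label{II}
\iint|(\psi_r-\widetilde\psi_r)*f|^2\,dz\,\frac{dr}r\le Cs^2\|f\|_2^2 .
\end{equation}

\subsubsection{Changing the denominator}
Define the exceptional set
\[
X_r=\{z:N_r(z)>b_r*\1_E(z)+s\}.
\]
Outside $X_r$ we have $N_r+s\le2(b_r*\1_E+s)$, and hence
\[
\frac{|\psi_r*f|^2}{b_r*\1_E+s}\le4\,\frac{|\widetilde\psi_r*f|^2}{N_r+s}+\frac2s\,|(\psi_r-\widetilde\psi_r)*f|^2 .
\]
So \eqref{I} and \eqref{II} handle this part of the integral. On $X_r$ we only use that the denominator is at least $s$. It remains to prove that
\begin{equation}\label{III}
\int_0^\infty\!\!\int_{X_r}|\psi_r*f|^2\,dz\,\frac{dr}r\le CLs\,\|f\|_2^2 .
\end{equation}

Let $\Pi_r$ be the Fourier projection onto $\{s\le r|\xi|\le1/s\}$. Then
\begin{equation}\label{band}
\int_0^\infty\|\Pi_rf\|_2^2\,\frac{dr}r=2L\|f\|_2^2 ,
\end{equation}
and by Lemma \ref{l:symb}
\begin{equation}\label{tail}
\int_0^\infty\|\psi_r*(f-\Pi_rf)\|_2^2\,\frac{dr}r\le Cs^2\|f\|_2^2 .
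\end{equation}
On the spectrum of $\Pi_rf$ we have $\widehat{\gamma_{sr}}\ge e^{-1/2}$. So $\Pi_rf=\gamma_{sr}*h$ for some $h$ with $\|h\|_2^2\le e\|\Pi_rf\|_2^2$. By \eqref{bessel} and Jensen's inequality,
\[
\int_{X_r}|\psi_r*\Pi_rf|^2\le2\int_{X_r}b_r*\gamma_{sr}*h^2=2\int h^2\,\bigl(b_r*\gamma_{sr}*\1_{X_r}\bigr).
\]
Lemma \ref{l:comp}, applied to $\1_E$, and Chebyshev's inequality show that $\gamma_{sr}*\1_{X_r}\le Cs$ everywhere. So the last expression is at most $Cs\|\Pi_rf\|_2^2$. With \eqref{band} and \eqref{tail} this proves \eqref{III}, and with it Theorem \ref{t:emb}. \hfill\qed

\section{Proof of (the Comparison) Lemma \ref{l:comp}}\label{s:comp}

By scaling we may take $r=1$.

If $|x|<(1-3\delta)\sqrt n$, then $|x-\delta W'|<\sigma\sqrt n$, so $\kappa(x)\ge b(x)$ by \eqref{self}. Hence
\[
\|\kappa-b\|_1\le2\bigl(1-(1-3\delta)^n\bigr)\le6n\delta .
\]
This proves the lemma when $n\le s^{-3}$. From now on we assume that
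\begin{equation}\label{big}
1/n<s^3 ;
\end{equation}
in particular $n>400$. Let $S=[0.99\sqrt n,\,1.01\sqrt n]$, and let $\TV$ denote the total variation distance.

\subsection{Two spheres with a common Gaussian center}
For $\rho=(\rho_1,\rho_2)$ let $Y_1$, $Y_2$ be independent and uniform on the spheres of radii $\rho_1$, $\rho_2$ about the origin. Let $\mu_\rho$ be the law of the pair
\[
(sZ+Y_1,\ sZ+Y_2).
\]

\begin{lm}\label{l:spheres}
If $\rho,\rho'\in S\times S$, then
\[
\TV(\mu_\rho,\mu_{\rho'})\le C\Bigl(\frac{|\rho-\rho'|}s+\frac1n\Bigr).
\]
\end{lm}

\begin{proof}
Primes mark the objects that correspond to $\rho'$. We first make the differences $Y_1-Y_2$ and $Y_1'-Y_2'$ coincide, and then absorb the remaining shift into $Z$.

Let $d=|Y_1-Y_2|$. Then
\[
d^2=\rho_1^2+\rho_2^2-2\rho_1\rho_2\eta ,
\]
where $\eta$ has the density $\phi$ proportional to $(1-t^2)_+^{(n-3)/2}$. This density is even and unimodal, with $\phi(0)\le C\sqrt n$ and $\E\eta^2=1/n$. Hence
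\[
\Bigl\|\frac{d\phi}{dt}\Bigr\|_1\le C\sqrt n,\qquad\Bigl\|\frac{d(t\phi)}{dt}\Bigr\|_1\le2 .
\]
The law of $(d')^2$ is given by the same formula with $\eta$ replaced by $a\eta+\tau$, where
\[
a=\frac{\rho_1'\rho_2'}{\rho_1\rho_2},\qquad
\tau=\frac{|\rho|^2-|\rho'|^2}{2\rho_1\rho_2},\qquad
|\log a|+|\tau|\le\frac{C|\rho-\rho'|}{\sqrt n}.
\]
Treating the translation and the dilation separately, we get
\[
\TV(d,d')=\TV(\eta,a\eta+\tau)\le C\sqrt n\,|\tau|+2|\log a|\le C|\rho-\rho'| .
\]
Also $\PP(|\eta|>1/2)\le4/n$. So $d$ and $d'$ can be coupled in such a way that
\begin{equation}\label{good}
d=d'\in[0.98\sqrt n,\ 1.75\sqrt n]
\end{equation}
outside an event of probability $C(|\rho-\rho'|+1/n)$.

Let $(e_1,e_2)$ be a uniformly random orthonormal pair, independent of $d$ and $d'$. By rotation invariance we may realize $Y_1$, $Y_2$ as
\[
Y_1=x_1e_1+x_2e_2,\qquad Y_2=Y_1-d\,e_1,
\]
where
\[
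x_1=\frac{d^2+\rho_1^2-\rho_2^2}{2d},\qquad x_2=\sqrt{\rho_1^2-x_1^2}.
\]
We realize $Y_1'$, $Y_2'$ in the same way, with the same $(e_1,e_2)$.

For $d$ as in \eqref{good} and all $\rho\in S\times S$ we have $|x_1|\le0.9\sqrt n$, and so $x_2\ge0.4\sqrt n$. Therefore, for such a fixed $d$, the gradients of $x_1$ and $x_2$ in $\rho$ are bounded by an absolute constant. Thus on the event \eqref{good}
\[
Y_1'-Y_1=Y_2'-Y_2=:\zeta,\qquad|\zeta|\le C|\rho-\rho'| .
\]
Condition on all the $Y$'s. The two pairs then differ by the replacement of $sZ$ with $sZ+\zeta$, and $\TV(sZ,sZ+\zeta)\le|\zeta|/s$.
\end{proof}

\subsection{From spheres to the kernels $b$ and $\kappa$}
We compare the radii of $U_0$ and $W$. By \eqref{self},
\[
|W|^2-|U_0|^2=2\sigma\delta\La U_0,W'\Ra+\delta^2\bigl(|W'|^2-|U_1|^2\bigr)+\delta^2\bigl(|U_1|^2-|U_0|^2\bigr).
\]
Let $A$ be the $L^1$ norm of the left side. The pair $(W',U_1)$ has the law of $(W,U_0)$. Also $\E\La U_0,W'\Ra^2\le n$ and $\E\bigl|n-|U|^2\bigr|\le2$. So $A\le2\delta\sqrt n+\delta^2A+4\delta^2$, which gives
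\[
A\le C\delta\sqrt n .
\]
Let $\Omega$ be the event that both $|U_0|$ and $|W|$ lie in $S$. Since $\PP(|U_0|<0.995\sqrt n)=0.995^n\le C/n$, the bound for $A$ implies
\begin{equation}\label{radii}
\PP(\Omega^c)\le C\Bigl(\frac1n+\delta\Bigr),\qquad
\E\Bigl[\bigl||W|-|U_0|\bigr|\1_\Omega\Bigr]\le C\delta .
\end{equation}

For $\varphi,\chi\in\{b,\kappa\}$ let $\mu_{\varphi,\chi}$ be the law of $(sZ+Y_1,\,sZ+Y_2)$, where now $Y_1$ and $Y_2$ are independent with densities $\varphi$ and $\chi$. The densities are radial, so $\mu_{\varphi,\chi}$ is a mixture of the laws $\mu_\rho$. Couple the radii as in \eqref{radii}, independently for $Y_1$ and $Y_2$. By Lemma \ref{l:spheres} and \eqref{big},
\begin{equation}\label{tv}
\TV(\mu_{\varphi,\chi},\mu_{b,b})\le C\Bigl(\frac\delta s+\frac1n\Bigr)\le Cs^3 .
\end{equation}
Finally, expanding the square, we have for every $x$
\begin{multline*}
\E\,\bigl|(\kappa-b)*h\,(x+sZ)\bigr|^2\\
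=\int h(x+y_1)\,h(x+y_2)\,d\bigl(\mu_{\kappa,\kappa}-2\mu_{\kappa,b}+\mu_{b,b}\bigr)(y_1,y_2).
\end{multline*}
By \eqref{tv} this is at most $Cs^3$. \hfill\qed

\section{Concluding remarks and open problems}\label{s:open}

\subsection{One arbitrary weight}
Let $M_\beta v(x)=\sup_{B\ni x}\|v\|_{\beta,B}$, where $v\not\equiv0$. The weight $w=1/M_\beta v$ is at most $1/\|v\|_{\beta,B}$ on each ball $B$. So for $\beta>2$ the pair $(w,v)$ satisfies condition (i) of Theorem \ref{t:main} with $\alpha=4$ and an absolute $K$. We obtain
\[
\int|RF|^2\,v\,dx\le C_\beta\int|F|^2\,M_\beta v\,dx,\qquad F\in L^2,
\]
uniformly in $n$. In a fixed dimension this holds for $\beta>1$, by a theorem of P\'erez \cite{Pe}.

\subsection{The size of the bumps}
We have no reason to think that the exponents $3$, $2$ and $5$ are optimal. They come from the factor $L^{k+1}$ in Theorem \ref{t:emb}. One power of $L$ is lost because a step of the chain \eqref{chain} spans about $L$ dyadic scales. One more is lost on the side of $w$, because the kernel $\psi^2$ is of second order.

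It remains open whether Theorem \ref{t:main} holds for all exponents greater than $1$, or for all Young functions with $\int^\infty dt/\Phi(t)<\infty$.

\subsection{Other values of $p$}
Plancherel's theorem is used in \eqref{II} and \eqref{III}, and the proof covers only $p=2$. We do not know whether the $L^p$ theorem of \cite{CRV} has a dimension-free form for the Riesz vector.

\end{document}
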